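# Renormalisation of leading-twist operators without aliens

Claude

*Autonomous unpublished manuscript*

**Abstract.** In covariant gauges the singlet twist-two operators of QCD mix with a tower of gauge-variant (alien) operators, which grows with the spin and the loop order. We construct a family of local gauges in which this tower is absent, although the propagators have only the covariant denominator $k^2$. These gauges preserve the gauge transformations that depend on a single light-cone coordinate. We prove that this symmetry forbids every alien counterterm, at all loop orders, for all spins and for any compact simple gauge group. The remaining renormalisation constants equal the $\overline{\rm MS}$ constants of covariant gauges. One member of the family has the propagators of the Feynman gauge. Another is linear, and in it the singlet anomalous dimensions follow at any order from quark and gluon two-point functions alone. We check the construction at one loop for all spins.

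## 1 Introduction

Collider predictions at N³LO require the four-loop splitting functions. These were first obtained as a finite set of Mellin moments, see [1] and references therein, and are now known exactly [2, 3]. The calculations extract the anomalous dimensions of twist-two operators from off-shell two-point functions in a covariant gauge. In the flavour-singlet sector this method has a well-known complication [4]: the subdivergences require gauge-variant counterterms, called aliens.

The aliens needed at two loops were found by Dixon and Taylor [5] and used by Hamberg and van Neerven [6]. General theorems restrict them to BRST-exact and equation-of-motion (EOM) operators [7–9]. Falcioni and Herzog [10] gave their all-loop form in Yang–Mills theory, in terms of a polynomial in one light-cone component of the gauge field and its derivatives. The coefficients of this polynomial must be computed from Green's functions whose number of legs increases with the loop order. All-spin results were obtained in [11, 12], and a physical projector removes many, but not all, of the contributions [1]. The exact four-loop calculation [3] used ghost matrix elements with up to five legs at one loop and four legs at two loops.

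The known ways around this problem have their own costs. The light-cone gauge [13] introduces eikonal denominators, which need a prescription, and non-local counterterms [14]. The background-field method [15] removes aliens from the overall divergence but not from the subdivergences [10]. Correlators of two gauge-invariant operators [16] avoid aliens, but in momentum space they contain a loop integration already at lowest order.

In this paper we remove the aliens altogether while keeping covariant denominators and local counterterms. The polynomial of [10] is allowed because one term of the gauge condition $\partial\cdot A$ breaks the gauge transformations along the light ray on which the operator lives. That term can be dropped, or made covariant, without changing the free ghost operator. The restored symmetry then forces the polynomial to vanish to all orders.

Several of our tools are not new. Linear Lorentz-breaking gauges defined by a non-singular constant matrix were renormalised by Baulieu and Zwanziger [17], who also showed that $gA_0$ is not renormalised in the Coulomb limit. Our linear gauge corresponds to a singular matrix. A condition of the same algebraic form is used in four-dimensional Chern–Simons theory [18]. We control gauge dependence with the extended BRST symmetry of [7, 19]. To our knowledge, the alien-free renormalisation derived here has not been obtained before.

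Section 2 fixes the notation and states the results that we take from the literature. Section 3 defines the gauges and states our result, which is proved in section 4. Section 5 contains the two-point method and the one-loop checks, and section 6 our conclusions.

## 2 Background

### 2.1 Lagrangian and BRST symmetry

We consider massless QCD with a compact simple gauge group in $d=4-2\epsilon$ dimensions. We use the $\overline{\rm MS}$ scheme with $\mu=1$ and $a_s=g^2/(16\pi^2)$. Writing $[X,Y]^a=f^{abc}X^bY^c$ and $D_\mu=\partial_\mu+g[A_\mu,\cdot\,]$ on adjoint fields, the gauge-invariant action and the BRST operator are

$$
S_{\rm inv}=\int d^dx\,\Big(-\tfrac14F_{\mu\nu}^aF^{\mu\nu a}+\bar\psi\, i\gamma^\mu D_\mu\psi\Big), \tag{2.1}
$$

$$
sA_\mu=D_\mu c,\quad sc=-\tfrac g2[c,c],\quad s\psi=igc^aT^a\psi,\quad s\bar c=-b,\quad sb=0 . \tag{2.2}
$$

We introduce sources $K_\phi$ for the variations of $\phi\in\{A,c,\psi,\bar\psi\}$, and sources $J_i(x)$ for gauge-invariant operators $O_i$:

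$$
S=S_{\rm inv}+\int K_\phi\,s\phi+s\Psi+\int J_iO_i . \tag{2.3}
$$

We work to first order in $J$. The covariant gauges correspond to the gauge fermion $\Psi_{\rm cov}=\int\bar c\cdot(\partial^\mu A_\mu-\tfrac12\xi b)$.

The linearised Slavnov–Taylor operator is, with left derivatives,

$$
\mathcal B_S=\int\Big(\frac{\delta S}{\delta K_\phi}\frac{\delta}{\delta\phi}+\frac{\delta S}{\delta\phi}\frac{\delta}{\delta K_\phi}-b\frac{\delta}{\delta\bar c}\Big). \tag{2.4}
$$

Define shifted sources by $\int K'_\phi\,s\phi=\int(K_\phi\,s\phi+s\phi\,\delta\Psi/\delta\phi)$. At $J=0$ the operator (2.4) then takes a form which does not depend on $\Psi$:

$$
\mathcal B\phi=s\phi,\quad \mathcal B\bar c=-b,\quad \mathcal Bb=0,\quad \mathcal BK'_\phi=\frac{\delta}{\delta\phi}\Big(S_{\rm inv}+\int K'\,s\phi\Big). \tag{2.5}
$$

### 2.2 Twist-two operators

Let $\Delta$ and $\bar\Delta$ be light-like vectors with $\Delta\cdot\bar\Delta=1$. For any vector we write $v_+=\Delta\cdot v$ and $v_-=\bar\Delta\cdot v$, so that $v\cdot w=v_+w_-+v_-w_++v_\perp\cdot w_\perp$.

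The $O_i$ form a basis of the colour-singlet bilinears of spin $N\ge2$,

$$
D_+^kF_{\mu+}\cdot D_+^{N-2-k}F^\mu{}_+,\qquad (D_+^k\bar\psi)\,\gamma_+D_+^{N-1-k}\psi . \tag{2.6}
$$

Since $J_i(x)$ is arbitrary, mixing with total derivatives is included. At zero momentum transfer and even $N$ the singlet basis reduces to $O_g=\frac12F_{\mu+}\cdot D_+^{N-2}F^\mu{}_+$ and $O_q=\frac12\bar\psi\gamma_+D_+^{N-1}\psi$.

The *weight* of a monomial is its degree in $\Delta$ minus its degree in $\bar\Delta$. Its *twist* is its mass dimension minus its weight. We assign dimension 0 to $c$ and dimension 2 to $\bar c$ and $b$, so that $\mathcal B$ preserves dimension and weight. The twists are listed in table 1. Note that $K_+$ is the source of $sA_-$.

| twist | building blocks |
|---|---|
| 0 | $\partial_+,\ A_+,\ c$ |
| 1 | $\partial_\perp,\ A_\perp,\ \psi_+$ |
| 2 | $\partial_-,\ A_-,\ \psi_-,\ b,\ \bar c,\ K_+$ |
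| 3 | $K_\perp$ |
| 4 | $K_-,\ K_c$ |

*Table 1. Twists. Here $\psi_+=\frac12\gamma_-\gamma_+\psi$ and $\psi_-=\psi-\psi_+$. The components of the quark sources have twist 2 or 3.*

### 2.3 Renormalisation in covariant gauges

We use two standard results for $\Psi=\Psi_{\rm cov}$.

First [21], at $J=0$ the action including all counterterms is

$$
S_R=S_{\rm inv}[\phi_0;g_0]+\int K_{0\phi}\,s_0\phi_0+s_0\Psi_0,\qquad g_0=Z_gg,\quad\phi_0=z_\phi\phi,\quad K_{0\phi}=K_\phi/z_\phi . \tag{2.7}
$$

Here $s_0$ is (2.2) in bare variables, $\bar c$ and $b$ are not rescaled, and $\Psi_0$ is $\Psi_{\rm cov}$ re-expressed through $A_0$.

Second [8, 9], a local $\mathcal B$-closed operator of ghost number zero is the sum of a gauge-invariant and a $\mathcal B$-exact operator. The renormalised operators are therefore

$$
O_i^R=Z_{ij}\,O_{0j}+\mathcal B_0X_i^{\rm cov}, \tag{2.8}
$$

where the subscript 0 denotes bare quantities, and $X_i^{\rm cov}$ is local with ghost number $-1$ and twist two. The matrix $Z_{ij}$ gives the physical anomalous dimensions. The last term contains the aliens. The EOM and ghost operators of [10] arise from $X=K'_+\cdot\mathcal G(A_+,\partial_+A_+,\dots)$ at $K=0$.

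## 3 Light-ray gauges

### 3.1 Residual gauge symmetry

Let $\tau=\bar\Delta\cdot x$, so that $\partial_+\tau=1$ and $\partial_-\tau=\partial_\perp\tau=0$. A gauge transformation with parameter $\omega(\tau)$ acts as

$$
\delta_\omega A_+=D_+\omega,\qquad \delta_\omega A_-=g[A_-,\omega],\qquad\delta_\omega A_\perp=g[A_\perp,\omega]. \tag{3.1}
$$

We let all other fields and sources rotate in their colour representations. In

$$
\partial\cdot A=\partial_\perp\cdot A_\perp+\partial_-A_++\partial_+A_-
$$

the first two terms rotate covariantly under (3.1), and only the last does not. We therefore define the *light-ray gauges* by

$$
\Psi=\int\bar c\cdot\Big(\mathcal F-\tfrac12\xi b+\zeta g[\bar c,c]\Big),\qquad \mathcal F=\partial_\perp\cdot A_\perp+\lambda\,\partial_-A_++\rho\,D_+A_-,\qquad\lambda+\rho=2 . \tag{3.2}
$$

The action (2.3) is then invariant under (3.1). The parameter $\zeta$ is included so that the family closes under renormalisation.

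Two members are of particular interest. Both have $\zeta=0$.

- The **linear gauge** has $\rho=0$, so that $\mathcal F=\partial_\perp\cdot A_\perp+2\,\partial_-A_+$.
- The **Feynman-like gauge** has $\lambda=\rho=\xi=1$. After eliminating $b$, its gauge-fixing and ghost Lagrangian is

$$
-\tfrac12\big(\partial\cdot A+g[A_+,A_-]\big)^2-\bar c\cdot\big(\partial\cdot Dc+g[D_+c,A_-]+g[A_+,D_-c]\big). \tag{3.3}
$$

### 3.2 Propagators

The linear part of $\mathcal F$ is proportional to $\tilde k\cdot A$, where

$$
\tilde k=k_\perp+\lambda k_-\Delta+\rho k_+\bar\Delta,\qquad k\cdot\tilde k=k_\perp^2+(\lambda+\rho)k_+k_-=k^2 . \tag{3.4}
$$

The last equality is the reason for requiring $\lambda+\rho=2$. The ghost propagator is $i/k^2$, the mixed $bA_\mu$ propagator is proportional to $k_\mu/k^2$, and the gluon propagator is (compare [17])

$$
D_{\mu\nu}=\frac{-i}{k^2}\Big[g_{\mu\nu}-\frac{k_\mu\tilde k_\nu+\tilde k_\mu k_\nu}{k^2}+(\tilde k^2+\xi k^2)\frac{k_\mu k_\nu}{(k^2)^2}\Big]. \tag{3.5}
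$$

In the Feynman-like gauge $\tilde k=k$ and $D_{\mu\nu}=-ig_{\mu\nu}/k^2$.

The vectors $\Delta$ and $\bar\Delta$ occur only in numerators. Every diagram is thus a covariant tensor integral contracted with constant vectors. Ultraviolet and infrared power counting are those of a covariant gauge, and the counterterms are local. They respect dimension, weight, transverse rotations, global colour and flavour symmetry, ghost number and charge conjugation. Any departure of the bare $\lambda_0+\rho_0$ from 2 is a counterterm and is expanded perturbatively.

### 3.3 Statement of the result

In every gauge (3.2) the following holds to all orders.

**(I)** Green's functions without insertions are renormalised by rescaling the field components, renormalising $\lambda,\rho,\xi,\zeta$, and setting $g_0=Z_gg$ with the $Z_g$ of covariant gauges. The factor in $A_{0+}=z_+A_+$ obeys

$$
Z_g\,z_+=1 . \tag{3.6}
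$$

**(II)** For every spin and momentum transfer, all off-shell Green's functions with one insertion of

$$
O_i^R=Z_{ij}\,O_{0j} \tag{3.7}
$$

are finite, where $Z_{ij}$ is the matrix in (2.8). No ghost, EOM or source-dependent counterterm occurs.

## 4 Renormalisation to all orders

### 4.1 Symmetry of the counterterms

We first show that the counterterms are invariant under (3.1). Since $\omega(\tau)$ does not fall off at infinity, we embed this symmetry in an ordinary gauge symmetry.

Introduce external fields $V_-$ and $V_\perp$, which are inert under $s$ and transform as the corresponding components of a connection. With $\hat D=\partial+g[V,\cdot\,]$, replace $\mathcal F$ by

$$
\mathcal F_V=\hat D_\perp\cdot(A-V)_\perp+\lambda\big(\hat D_-A_+-\partial_+V_-\big)+\rho\,D_+(A_--V_-). \tag{4.1}
$$

The middle bracket is the field strength of the pair $(V_-,A_+)$. Hence $\mathcal F_V$ is covariant under gauge transformations with arbitrary $\omega(x)$, and the action is invariant.

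These transformations are affine in the fields, so the usual background-field argument [15] applies. If the action with counterterms through $n-1$ loops is invariant, then so is the regularised effective action, and so is its $n$-loop pole part. By induction all counterterms are invariant.

Now set $V=0$. This gives the counterterms of the gauge (3.2). Transformations with $\omega=\omega(\tau)$ preserve $V=0$, so they leave these counterterms invariant, including those proportional to $J$.

### 4.2 Extended BRST symmetry

To compare with the covariant gauge we use $\Psi(t)=(1-t)\Psi_{\rm cov}+t\Psi$. Its gauge function is

$$
\mathcal F_t=\partial_\perp\cdot A_\perp+\lambda_t\partial_-A_++\rho_t\partial_+A_-+t\rho\,g[A_+,A_-],\qquad\lambda_t=1-t+t\lambda,\quad\rho_t=1-t+t\rho . \tag{4.2}
$$

Since $\lambda_t+\rho_t=2$, section 3.2 applies for all $t$, and all diagrams are polynomial in $t$.

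Following [7, 19], we introduce an anticommuting constant $\chi$ and add $\chi\,\partial_t\Psi(t)$ to the action. The resulting action $\Sigma$ satisfies

$$
\mathcal S(\Sigma)\equiv\int\Big(\frac{\delta\Sigma}{\delta K_\phi}\frac{\delta\Sigma}{\delta\phi}-b\frac{\delta\Sigma}{\delta\bar c}\Big)+\chi\,\partial_t\Sigma=0, \tag{4.3}
$$

because $s+\chi\partial_t$ is nilpotent.

The minimally subtracted action $\Sigma_R=\Sigma+\sum_n\Sigma_n$ satisfies the same equation. To see this, suppose that it does through $n-1$ loops, and truncate it at that order. The leading violation of (4.3) is

$$
E_n=\sum_{k=1}^{n-1}\int\frac{\delta\Sigma_k}{\delta K_\phi}\frac{\delta\Sigma_{n-k}}{\delta\phi},
$$

which is a pure pole. The action principle of dimensional regularisation [20] gives $\mathcal S(\Gamma)=E_n$ at $n$ loops. The pole part of this equation is $(\mathcal B_\Sigma+\chi\partial_t)\Gamma_n^{\rm div}=E_n$. Adding $\Sigma_n=-\Gamma_n^{\rm div}$ therefore cancels the violation.

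Write $\Sigma_R=S_R+\chi Y$, where $Y$ is local and has ghost number $-1$. The term linear in $\chi$ in $\mathcal S(\Sigma_R)=0$ reads

$$
\partial_tS_R=\mathcal B_{S_R}Y . \tag{4.4}
$$

This exact equation connects the covariant gauge at $t=0$ with the light-ray gauge at $t=1$.

### 4.3 The Lagrangian

At $J=0$ the integrand of $Y$ has dimension four and weight zero. Its general form is

$$
Y=\sum_\phi(-1)^{|\phi|}\,y_\phi(t)\int K_\phi\,\phi+\hat Y . \tag{4.5}
$$

Here $|\phi|$ is the Grassmann parity, and $\phi$ runs over $A_+,A_-,A_\perp,c$ and the two light-cone components of $\psi$ and $\bar\psi$. The functional $\hat Y$ is a linear combination of the integrals of

$$
\bar c\cdot\partial_\perp\!\cdot A_\perp,\quad\bar c\cdot\partial_-A_+,\quad\bar c\cdot\partial_+A_-,\quad\bar c\cdot[A_+,A_-],\quad\bar c\cdot b,\quad\bar c\cdot[\bar c,c]. \tag{4.6}
$$

Terms with the symmetric colour tensor $d^{abc}$ are excluded by charge conjugation.

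For an action of the form (2.7), eq. (2.4) gives

$$
\mathcal B_{S_R}Y=\sum_\phi y_\phi\int\Big(\phi\frac{\delta}{\delta\phi}-K_\phi\frac{\delta}{\delta K_\phi}\Big)S_R+s_0\hat Y .
$$

Hence (2.7) solves (4.4) for all $t$ if

$$
\partial_tg_0=0,\qquad\partial_t\ln z_\phi=y_\phi,\qquad\partial_t\Psi_0\big|_{\phi_0}=\hat Y . \tag{4.7}
$$

Given $Y$, eq. (4.4) is at each loop order a linear ordinary differential equation in a finite-dimensional space. Its solution is therefore fixed by its value at $t=0$. We conclude that $S_R$ has the form (2.7) for all $t$, with the covariant-gauge $g_0$ and with $\Psi_0$ in the span of (4.6).

At $t=1$ we can also use section 4.1. The only term of $S_R$ containing $K_-$ is

$$
\frac{z_c}{z_+}\int K_-\cdot\big(\partial_+c+g_0z_+[A_+,c]\big).
$$

It is invariant under (3.1) only if $g_0z_+=g$, which is (3.6). Invariance of the terms linear in $b$ then forces $\partial_+A_-$ and $[A_+,A_-]$ to enter $\Psi_0$ in the combination $D_+A_-$. After a common rescaling of $\bar c$ and $b$, $\Psi_0$ is (3.2) with bare fields and parameters. This proves (I).

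By (3.6), the transformation (3.1) acts on the bare fields as a gauge transformation with coupling $g_0$ and parameter $z_+\omega$. In particular it leaves each $O_{0j}$ invariant.

### 4.4 The operators

Denote the terms linear in $J$ by $\int J_i\,O_i^R(t)$ in $S_R$ and by $\int J_i\,\mathcal Y_i(t)$ in $Y$. At this order the right-hand side of (4.4) has two parts. One is $\mathcal B_0\mathcal Y_i$. In the other, the functional (4.5) acts on $O_i^R$ by rescaling $\phi$ and $K$ and by shifting $K$ by $\delta\hat Y/\delta\phi$. By (4.7), this second part is exactly the $t$-dependence of the variables $\phi_0$ and $K'_0$.

Regarding $O_i^R$ as a function of $(\phi_0,K_0',\bar c,b)$, we therefore have $\partial_tO_i^R=\mathcal B_0\mathcal Y_i$. In these variables $\mathcal B_0$ is given by (2.5) with the coupling $g_0$, and does not depend on $t$. Integrating from the initial value (2.8) gives

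$$
O_i^R(1)=Z_{ij}O_{0j}+\mathcal B_0X_i,\qquad X_i=X_i^{\rm cov}+\int_0^1dt\,\mathcal Y_i . \tag{4.8}
$$

We now show that $X_i=0$. We drop the index $i$ and the subscript 0 on the fields.

**Twist counting.** The operator $X$ has twist two and ghost number $-1$, so each of its terms contains $\bar c$ or a source. A quark source would have to be accompanied by a quark field or a second source, which gives twist at least three. By table 1, each term therefore contains exactly one $K'_+$ or $\bar c$. All other factors have twist zero, and ghost number excludes $c$. Trading $\partial_+$ for $D_+$, we can write

$$
X=\sum_k\big(D_+^kK_+'\cdot G_k+D_+^k\bar c\cdot H_k\big), \tag{4.9}
$$

where $G_k^a$ and $H_k^a$ are polynomials in $A_+,\partial_+A_+,\dots$

**Covariance.** At $c=0$, eq. (2.5) gives

$$
\mathcal B_0X\big|_{c=0}=\sum_k\big(D_+^kE\cdot G_k-D_+^kb\cdot H_k\big),\qquad E=\frac{\delta S_{\rm inv}}{\delta A_-}=-D_+^2A_-+\dots, \tag{4.10}
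$$

where the omitted terms do not contain $A_-$.

Both $O^R(1)$ and $Z_{ij}O_{0j}$ are invariant under (3.1), so $\mathcal B_0X$ is invariant too. The transformation preserves the degree in $c$, in $b$ and in $A_-$. Hence

$$
\sum_k\big(D_+^{k+2}A_-\cdot G_k+D_+^kb\cdot H_k\big)
$$

is invariant by itself. The $D_+^jA_-$ and $D_+^jb$ are independent variables which rotate covariantly. Each $G_k$ and $H_k$ must therefore rotate covariantly as well.

**Vanishing.** Let $G$ be such a covariant polynomial, and suppose that $\partial_+^mA_+$ is the highest derivative on which it depends. At a point $x$ with $\tau(x)=\tau_*$, choose

$$
\omega(\tau)=\frac{(\tau-\tau_*)^{m+1}}{(m+1)!}\,\omega_* .
$$

At this point $\delta_\omega(\partial_+^jA_+)$ vanishes for $j<m$ and equals $\omega_*$ for $j=m$. Covariance requires $\delta_\omega G(x)=g[G,\omega(x)]=0$. Since $\omega_*$ is arbitrary, $G$ does not depend on $\partial_+^mA_+$, which is a contradiction.

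So $G$ is a constant. A covariant constant vanishes because the gauge algebra has no centre. Thus $X=0$, and (4.8) becomes (3.7). This proves (II).

### 4.5 Beyond leading twist

The same symmetry bounds the counterterms of a gauge-invariant operator of any twist $T$. Call a *letter* any expression $D_+^k\partial_\perp^l\partial_-^m\varphi$, where $\varphi$ is a field or source and $(l,m)\neq(0,0)$ if $\varphi=A_+$. Letters rotate covariantly under (3.1). Together with the $\partial_+^jA_+$ they form a complete set of independent variables. By the last argument of section 4.4, an invariant counterterm is a polynomial in letters alone.

Every letter of ghost number zero has twist at least one. A letter of ghost number $-n$ has twist at least $2n$ and is balanced by $n$ ghost letters. Each monomial therefore contains at most $T$ letters. Consequently all counterterms at twist $T$ are fixed by Green's functions with at most $T$ legs, whatever the spin and the loop order.

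## 5 Calculations and results

### 5.1 Anomalous dimensions from two-point functions

In the linear gauge $b$ enters no interaction vertex, so no counterterm contains $b$. Since the $b$-dependence of $S_R$ determines $\Psi_0$, the gauge fermion is not renormalised. Writing it in bare fields and using (3.6), we find

$$
\rho_0=\zeta_0=0,\qquad\lambda_0=2Z_gZ_\perp^{1/2},\qquad\xi_0=\xi Z_\perp,\qquad Z_\perp\equiv z_\perp^2 . \tag{5.1}
$$

The gauge parameters thus bring no independent renormalisation constant.

Consider insertions at zero momentum, with an off-shell external momentum $p$ in the plane of $\Delta$ and $\bar\Delta$. Then

$$
\bar\Delta=\frac{1}{p_+}\Big(p-\frac{p^2}{2p_+}\Delta\Big). \tag{5.2}
$$

The second vector therefore introduces no new scalar products. The integrals belong to the same families as in a covariant gauge, and $g_\perp^{\mu\nu}$ is proportional to the physical projector of [1].

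Let $\mathcal A_{jg}$ be the coefficient of $g_\perp^{\mu\nu}$ in the bare amputated two-gluon function with an insertion of $O_j$. Let $\mathcal A_{jq}$ be the coefficient of $\gamma_+$ in the corresponding quark function, and let $Z_q^{1/2}$ renormalise $\psi_+$. Statement (II) gives

$$
K_\epsilon\Big[Z_\perp\sum_{j=q,g}Z_{ij}\,\mathcal A_{jg}(g_0,\lambda_0,\xi_0)\Big]=0,\qquad K_\epsilon\Big[Z_q\sum_{j=q,g}Z_{ij}\,\mathcal A_{jq}(g_0,\lambda_0,\xi_0)\Big]=0, \tag{5.3}
$$

where $K_\epsilon$ takes the pole part. The constants $Z_\perp$ and $Z_q$ follow from the same projections of the self-energies.

At tree level $\mathcal A$ is a non-singular diagonal matrix. Given the QCD beta function, eqs. (5.1) and (5.3) therefore determine the singlet matrix $Z_{ij}$ recursively at any loop order. No alien insertion and no Green's function with more than two legs is needed.

### 5.2 Alien couplings at one loop

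As a direct check, we compute the two-leg alien counterterms of $O_g$ along the path (4.2), for all even $N$. We write them as

$$
\eta_c\,\bar c\cdot\partial_+^Nc-\eta\,K_+\cdot\partial_+^{N-1}c .
$$

By (2.5), $\eta$ is also the coefficient of the EOM operator $E\cdot\partial_+^{N-2}A_+$. In this subsection and in the appendix, the tilde refers to (3.4) with $\lambda_t$ and $\rho_t$.

The ghost-gluon vertex with incoming ghost momentum $\ell$ and outgoing momentum $\ell'$ is $-gf^{abc}U^\mu$, with

$$
U=\tilde\ell'-t\rho\,(\ell_+\bar\Delta-\ell_-\Delta).
$$

The source $K_+$ couples in the same way with $U=\bar\Delta$, up to normalisation. Each gluon leg of $O_g$ carries a factor $e^{\mu\alpha}=k_+g_\perp^{\mu\alpha}-\Delta^\mu k_\perp^\alpha$. Since $k_\mu e^{\mu\alpha}=0$, eq. (3.5) gives

$$
ik^2\,U^\mu D_{\mu\nu}e^{\nu\alpha}=k_+U_\perp^\alpha-k_\perp^\alpha\Big(U_++(1-\rho_t)\frac{k_+\,U\cdot k}{k^2}\Big). \tag{5.4}
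$$

Only the triangle graph contributes. The seagull graph does not depend on $p$, and the $bA$ propagator is annihilated by $e$. The ultraviolet pole depends only on $p_+$, so we may extract it at $p=p_+\bar\Delta$.

Define $u=2k_+k_-/k^2$ and $w=1+\frac12t(1-\rho)u$. Then (5.4) equals $-k_\perp^\alpha v$, where the values of $v$ at the incoming ghost vertex, the outgoing ghost vertex and the source vertex are, respectively,

$$
v_1=(1-t)\,p_+w,\qquad v_2=(1-t)\,p_+w+t\rho\,k_+,\qquad v_K=w . \tag{5.5}
$$

The ghost matrix element is

$$
i(-i)^{N-2}g^2C_A\int\!\frac{d^dk}{(2\pi)^d}\,\frac{k_+^{N-2}\,k_\perp^2\,v_1v_2}{(k^2)^2(p-k)^2},
$$

while the vertex of $\bar c\cdot\partial_+^Nc$ is $(-ip_+)^N$.

After Wick rotation, $u$ is uniformly distributed on $[0,1]$ over the three-sphere, and $k_\perp^2=(1-u)k^2$. Expanding in $p$ gives, for a polynomial $f$,

$$
\int\!\frac{d^dk}{(2\pi)^d}\frac{k_+^n\,k_\perp^2\,f(u)}{(k^2)^2(p-k)^2}\bigg|_{\rm UV}=\frac{i\,p_+^n}{16\pi^2\epsilon}\int_0^1du\,u^n(1-u)f(u). \tag{5.6}
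$$

We obtain

$$
\eta=-\frac{a_sC_A}{\epsilon}\,(1-t)\int_0^1du\,u^{N-2}(1-u)\,w^2, \tag{5.7}
$$

$$
\eta_c=-\frac{a_sC_A}{\epsilon}\,(1-t)\int_0^1du\,u^{N-2}(1-u)\,w\,\big[(1-t)w+t\rho u\big]. \tag{5.8}
$$

At $t=0$ both reduce to the known covariant-gauge value $-a_sC_A/[\epsilon N(N-1)]$ [6, 10, 12]. At $t=1$ both vanish for every $\rho$, in agreement with (II).

### 5.3 Renormalisation constants of the linear gauge

A second check tests (I). For $\rho=\xi=\zeta=0$ we find in appendix A

$$
y_\perp=\frac{a_sC_A}{\epsilon}\,\frac t6,\qquad y_\pm=\frac{a_sC_A}{\epsilon}\Big[\frac t3\pm\Big(\frac34-\frac{t^2}2\Big)\Big]. \tag{5.9}
$$

We integrate (4.7) starting from the Landau-gauge constant $Z_3=1+\frac{a_s}{\epsilon}\big(\frac{13}6C_A-\frac43T_Fn_f\big)$. With $Z_\mu=z_\mu^2$, the result at $t=1$ is

$$
Z_\mu=1+\frac{a_s}{\epsilon}\Big(c_\mu C_A-\frac43T_Fn_f\Big),\qquad(c_+,c_\perp,c_-)=\Big(\frac{11}3,\frac73,\frac43\Big). \tag{5.10}
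$$

The residue of $Z_+$ is $\beta_0$, as (3.6) requires, although the residual symmetry was not used in this calculation. Eq. (5.1) then gives $\lambda_0=2\big(1-\frac23a_sC_A/\epsilon\big)+O(a_s^2)$.

## 6 Conclusions

We have shown that the alien counterterms of twist-two operators can be removed by a choice of gauge which keeps covariant denominators and local counterterms. In the gauges (3.2), a residual symmetry along the light ray eliminates the whole tower constructed in [10] and computed order by order in [3, 11, 12]. This holds for all spins and loop orders, in forward and non-forward kinematics, and the physical $\overline{\rm MS}$ constants are unchanged. In the linear gauge the singlet anomalous dimensions are determined by the two-point functions in (5.3).

The price is the loss of manifest Lorentz invariance. The linear gauge has numerators of higher rank and higher powers of denominators. The Feynman-like gauge has additional vertices and spin-independent counterterms for the gauge parameters. We have not carried out a multi-loop calculation in either gauge, and their computational efficiency remains to be assessed.

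## A One-loop flow of the field renormalisation

For $\rho=\zeta=0$ we have $\lambda_t=1+t$ and $\rho_t=1-t$. The vertex $\chi\,\partial_t\Psi$ couples $\bar c$ to $\hat k\cdot A$, where $\hat k=k_-\Delta-k_+\bar\Delta$. The counterterm $y_\mu$ follows from the loop that joins this vertex to $gK^\mu\cdot[A_\mu,c]$, at first order in a constant external gluon field $A$.

Let $C_\mu$ be the adjoint matrix $(C_\mu)^{ac}=igf^{abc}A^b_\mu$, which can be treated as a number at first order. With $\ell=k+C$, the ghost propagator is $i/(\ell\cdot\tilde k)$. The gluon propagator at $\xi=0$ is (3.5) with $k\to\ell$ at fixed $\tilde k$, the denominators inside the bracket becoming $\ell\cdot\tilde k$. The loop contributes $-\chi\int gf^{abc}K^{\mu a}I_\mu^{bc}$ to the effective action, where

$$
I_\mu=\int\!\frac{d^d\ell}{(2\pi)^d}\frac{1}{\ell^2\,(\ell\cdot\tilde k)}\Big[\hat k_\mu-\frac{\ell_\mu\,\tilde k\cdot\hat k+\tilde k_\mu\,\ell\cdot\hat k}{\ell\cdot\tilde k}+\frac{\tilde k^2\,\ell_\mu\,\ell\cdot\hat k}{(\ell\cdot\tilde k)^2}\Big]. \tag{A.1}
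$$

We use $\ell\cdot\tilde k=\ell^2-\ell\cdot\tilde C$, $\ell\cdot\hat k=-\ell\cdot\hat C$ and $\tilde k\cdot\hat k=-2t\,k_+k_-$. With $n=\ell/\sqrt{\ell^2}$, the part of the integrand linear in $C$ is $(\ell^2)^{-2}$ times

$$
-\hat C_\mu+\hat n_\mu\,n\cdot\tilde C+(\tilde n_\mu-\tilde n^2n_\mu)\,n\cdot\hat C+2t\,n_\mu\big(2n_+n_-\,n\cdot\tilde C-n_+C_--n_-C_+\big). \tag{A.2}
$$

The angular average follows from $n_+n_-=u/2$, $n_\perp^\alpha n_\perp^\beta\to\frac12(1-u)g_\perp^{\alpha\beta}$ and $\tilde n^2=1-t^2u$, with $u$ uniform on $[0,1]$. It equals $r_\mu C_\mu$, with no sum over $\mu$, where

$$
r_\perp=\frac t6,\qquad r_\pm=\frac t3\pm\Big(\frac34-\frac{t^2}{2}\Big).
$$

The radial integral gives $i/(16\pi^2\epsilon)$, and $f^{abc}f^{bec}=-C_A\delta^{ae}$. The divergence is therefore $-\chi\,(a_sC_A/\epsilon)\int\sum_\mu r_\mu K^\mu\cdot A_\mu$, and its counterterm gives (5.9).
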